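\documentclass[reprint,aps,pra,twocolumn]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\usepackage{hyperref}

\begin{document}
\title{Exactly SU($N$)-symmetric Floquet driving of the optical lattice clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clock states of alkaline-earth atoms carry an SU($N$) symmetry that the clock laser does not share, since the Rabi frequency of each Zeeman sublevel is proportional to $m_F$. Spectroscopy of a shaken $^{87}$Sr lattice has shown that the sublevels have a common driving amplitude and keep their populations, but their dynamics remain different. Here we show theoretically that shaking can make the dynamics identical. In a bias field, a square-wave displacement of the lattice by half a clock wavelength gives all $N$ sublevels exactly the same Floquet Hamiltonian, for every half-integer nuclear spin and every laser strength. The field is necessary: without it, no waveform or polarization can prepare a superposition of the clock states independently of the nuclear spin. We also prove that, for the rotation angles it reaches, the square wave is the unique fastest $\pi$-polarized drive. Explicit bounds are given for the effects of thermal motion and finite switching time.
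\end{abstract}
\maketitle

\section{INTRODUCTION}
In fermionic alkaline-earth atoms (AEAs), the clock states $^1$S$_0$ and $^3$P$_0$ have no electronic angular momentum. Trapping and collisions are then almost blind to the nuclear spin $I$, which gives an SU($N$) symmetry with $N=2I+1$ \cite{Gorshkov,Cazalilla}. Clock spectroscopy has confirmed this symmetry in Sr and Yb \cite{Zhang,Scazza}. The clock laser itself breaks it, because the $\pi$-transition amplitude is proportional to the magnetic quantum number \cite{Boyd}. In $^{87}$Sr, where $N=10$, the Rabi frequencies span a factor of nine.

Floquet engineering (FE) changes the couplings of a quantum system by periodic modulation \cite{Eckardt}. In an optical lattice clock (OLC), shaking the lattice splits the clock line into sidebands of adjustable strength \cite{Yin,Lu}. Liu \textit{et al.} \cite{Liu} asked whether this is compatible with SU($N$) symmetry. They found that, within experimental error, all sublevels have the same driving amplitude and remain equally populated. Each sublevel, however, still oscillates at its own frequency. For two spin states, a recent proposal equalizes the clock Rabi rates with additional Raman lasers \cite{Schlomer}. For $^{87}$Sr qudit gates, unequal couplings have been handled by numerical optimal control \cite{Omanakuttan}, and ensemble control theory gives general conditions for compensating such differences \cite{Li}. These works leave open how to give all $N$ sublevels exactly the same clock dynamics in closed form, and how fast this can be done.

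In this paper we answer both questions within the model of Ref.~\cite{Liu}. We find a waveform whose Floquet operator is exactly SU($N$) symmetric, with no weak-drive or resolved-Floquet-sideband approximation [Eq.~(\ref{UF})]. We prove that a magnetic field is required [Eq.~(\ref{nogo})], and that the waveform attains a speed limit obeyed by every $\pi$-polarized drive [Eq.~(\ref{qsl})]. Phase-alternating pulses are known from time-optimal control of one spin \cite{Boscain} and from the inversion of two oppositely detuned spins \cite{Assemat}. The new point is that the Clebsch-Gordan and Zeeman structure of the clock transition lets one such pulse act identically on all sublevels, at no cost in time beyond that for the two weakest ones.

Section II describes the proposed setup and Sec.~III the model. The waveform and its Rabi spectrum are derived in Sec.~IV. Section V treats the role of the field, the minimal time and the imperfections, and Sec.~VI concludes. Two technical proofs are in the Appendix.

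\section{PROPOSED SETUP}
We consider the arrangement of Ref.~\cite{Liu}. Atoms are held in a deep one-dimensional magic-wavelength lattice, in the Lamb-Dicke regime and without tunneling. A clock laser of wavelength $\lambda_p$ propagates along the lattice and is linearly polarized along the magnetic field $B$. Displacing the lattice by $z_0(t)$ changes the laser phase seen by the atoms by $\phi(t)=2\pi z_0(t)/\lambda_p$ \cite{Yin}.

We make two changes. The field is kept at a finite value instead of being nulled, and the sinusoidal displacement is replaced by steps. A phase step of $\pi$ corresponds to a displacement of $349$ nm in $^{87}$Sr. The same phase can also be applied directly to the clock laser, which permits faster steps.

\section{THE MODEL}
We set $\hbar=1$ and write $m$ for $m_F$, which takes the half-integer values $-I,\dots,I$. The Pauli matrices act on the clock states, with $\sigma_z=|e\rangle\langle e|-|g\rangle\langle g|$, and $\bm F$ is the spin operator.

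Two quantities are linear in $m$ \cite{Boyd}. First, the Wigner-Eckart theorem gives the $\pi$-transition coupling $mg$. The Rabi frequencies $4.1$, $3.1$, $2.2$ and $1.3$ Hz measured for $|m|=9/2,\dots,3/2$ \cite{Liu} follow this law with $g/2\pi\simeq0.9$ Hz. Second, the differential Zeeman shift is $mb$, with $|b|/2\pi=108.4$ Hz per gauss in $^{87}$Sr. We choose conventions in which $g,b>0$. The Zeeman term common to both clock states is a rotation of the nuclear spin that commutes with the other terms, and we remove it by a rotating frame. The Hamiltonian of sublevel $m$ is then
\begin{equation}
H_m(t)=\frac m2\left[b\,\sigma_z+g\left(\cos\phi\,\sigma_x+\sin\phi\,\sigma_y\right)\right]. \label{H}
\end{equation}
The $m$-independent rotation $Z(\phi)=e^{-i\phi\sigma_z/2}$ turns it into $[(mb-\dot\phi)\sigma_z+mg\sigma_x]/2$. The choice $\phi=-\delta t-A\sin\omega_st$ therefore gives the Landau-Zener-St\"uckelberg-Majorana Hamiltonian of Ref.~\cite{Liu}, and any laser detuning $\delta$ can be counted as part of $\phi(t)$. We first treat a single motional state and neglect tensor light shifts and collisions. These effects are restored in Sec.~V.

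Both observations of Ref.~\cite{Liu} hold identically in this model. All sublevels are trapped by the same standing wave and so see the same $\phi(t)$, and their populations are constant because $F_z$ is conserved. SU($N$) symmetry demands more. The evolution operator must commute with every nuclear-spin unitary, so it must have the form
\begin{equation}
U=V\otimes\openone , \label{sym}
\end{equation}
with $V$ acting only on the clock states. Equivalently, the propagators $U_m$ of Eq.~(\ref{H}) must all be equal. We also call $U=V\otimes W$ spin independent, since a known nuclear-spin rotation $W$ only changes the frame.

We define the tilt $\theta\in[0,\pi]$ of $V$ by $|\langle e|V|g\rangle|=\sin(\theta/2)$. It is the angle through which $V$ moves the pole of the Bloch sphere.

\section{Determination of the driving waveform}
Introduce
\begin{equation}
\Omega=\sqrt{g^2+b^2},\qquad \alpha=\arctan\frac gb,\qquad \tau=\frac{2\pi}{\Omega}.
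\end{equation}
Then $H_m=m\Omega M(\phi)/2$, where
\begin{equation}
M(\phi)=\cos\alpha\,\sigma_z+\sin\alpha\left(\cos\phi\,\sigma_x+\sin\phi\,\sigma_y\right)
\end{equation}
satisfies $M^2=1$. The sublevels precess at different rates, but about the same axis. Since $\cos\pi m=0$ for half-integer $m$, a segment of length $\tau$ at constant phase gives
\begin{equation}
e^{-iH_m\tau}=e^{-i\pi mM(\phi)}=-i\sin(\pi m)\,M(\phi). \label{seg}
\end{equation}
Every sublevel makes an odd number of half turns, and $m$ survives only in the sign $\sin\pi m=\pm1$. After $k$ segments with arbitrary phases $\phi_1,\dots,\phi_k$,
\begin{equation}
U_m(k\tau)=(-i\sin\pi m)^k\,M(\phi_k)\cdots M(\phi_1). \label{prod}
\end{equation}
For even $k$ this has exactly the form (\ref{sym}). For odd $k$ the remaining sign is a rotation of the nuclear spin by $\pi$ about $z$.

First, we take the square wave of period $2\tau$, with phases $0,\pi,0,\pi,\dots$. From $M(0)=\sigma_ze^{i\alpha\sigma_y}$ and $M(\pi)=e^{i\alpha\sigma_y}\sigma_z$, its Floquet operator is
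\begin{equation}
U(2\tau)=-e^{2i\alpha\sigma_y}\otimes\openone . \label{UF}
\end{equation}
Up to a constant, the Floquet Hamiltonian is thus
\begin{equation}
H_F=-\frac{\Omega_F}{2}\,\sigma_y\otimes\openone,\qquad
\Omega_F=\frac{\sqrt{g^2+b^2}}{\pi}\arctan\frac gb . \label{HF}
\end{equation}
This is our main result. It holds for all $g,b>0$ and all even $N$. Any nuclear-spin state, including one entangled with other atoms, is left unchanged after each period. An unpolarized sample undergoes a single Rabi oscillation of full amplitude, with $P_e(k\tau)=\sin^2k\alpha$.

The mechanism is easy to see for $g\ll b$. The square wave $e^{i\phi(t)}$ has sidebands at the frequencies $m\Omega\simeq mb$, with Fourier amplitudes $1/(i\pi m)$. Each sublevel is resonant with one sideband, whose amplitude cancels the Clebsch-Gordan factor $m$ and leaves $\Omega_F\simeq g/\pi$. Equation (\ref{UF}) shows that with the period $4\pi/\Omega$ the equality persists when all off-resonant sidebands are included.

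Then, we obtain the Rabi spectrum by scanning the phase step. Let $\phi_j=(j-1)(\pi+\psi)$, so that $\psi/\tau$ plays the role of a detuning. Since $M(\phi)=Z(\phi)M(0)Z(-\phi)$, the product in Eq.~(\ref{prod}) equals $i^kZ(k\pi+k\psi)\,G^k$, where $G=e^{i\psi\sigma_z/2}e^{i\alpha\sigma_y}$. Write $\mathrm{tr}\,G=2\cos\Lambda$. The identity $G^k\sin\Lambda=G\sin k\Lambda-\sin(k-1)\Lambda$ gives
\begin{equation}
P_e=\sin^2\!\alpha\,\frac{\sin^2k\Lambda}{\sin^2\Lambda},\qquad
\cos\Lambda=\cos\alpha\cos\frac\psi2 . \label{line}
\end{equation}
The whole line shape is the same for every sublevel.

Finally, any clock rotation can be made spin independent. Take $g\le b$, so that $\alpha\le\pi/4$. For two segments Eq.~(\ref{line}) reads
\begin{equation}
P_e=\sin^2(2\alpha)\cos^2(\psi/2), \label{two}
\end{equation}
which covers all tilts in $[0,4\alpha]$. Up to a phase, a rotation of tilt $\theta$ is $Z(\chi_1)e^{i\theta\sigma_y/2}Z(\chi_2)$, and adding a constant $\chi$ to all phases of a sequence conjugates it by $Z(\chi)$. Two sequences can therefore be joined so that their tilts add, provided the sum is at most $\pi$. Given $\theta$, let
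\begin{equation}
k=\max\{2,\lceil\theta/2\alpha\rceil\}. \label{kgen}
\end{equation}
We use $k-2$ square-wave segments, followed by two segments that supply the remaining tilt $\theta-2(k-2)\alpha\in[0,4\alpha]$. An overall phase sets $\chi_2$, and $\chi_1$ is absorbed in the phase reference of later pulses.

\section{Analysis of the SU($N$) Symmetry}
First, we show that the magnetic field cannot be dispensed with. For this purpose we allow any laser polarization and any field direction,
\begin{equation}
H=\tfrac12\left[\delta\sigma_z+\sigma_x\,\bm a\!\cdot\!\bm F+\sigma_y\,\bm a'\!\cdot\!\bm F+\sigma_z\,\bm b\!\cdot\!\bm F\right]+\bm\omega\!\cdot\!\bm F, \label{Hgen}
\end{equation}
with arbitrary real, time-dependent coefficients. Here $\bm a$ and $\bm a'$ describe the laser, and $\bm b$ and $\bm\omega$ are the differential and common Zeeman terms. Then every spin-independent evolution $V\otimes W$ of duration $T$ obeys
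\begin{equation}
\sin\theta\le\frac N4\int_0^T|\bm b(t)|\,dt . \label{nogo}
\end{equation}

To prove this, start from the unpolarized state $(1-\sigma_z)/2N$. For any unit combination $\sigma_\perp$ of $\sigma_x$ and $\sigma_y$, the final coherence is
\begin{equation}
C=-\frac1{2N}\,\mathrm{tr}\left(\sigma_\perp U\sigma_zU^\dagger\right).
\end{equation}
If $U=V\otimes W$, a suitable $\sigma_\perp$ gives $C=\sin\theta$. Now let $K$ be complex conjugation in the standard basis followed by $\sigma_x\otimes e^{-i\pi F_y}$. This antiunitary operator reverses $\sigma_z$ and $\bm F$ and preserves $\sigma_x$ and $\sigma_y$. It therefore reverses every term of Eq.~(\ref{Hgen}) except $H_Z=\sigma_z\bm b\cdot\bm F/2$. The propagator $U_0$ of $H-H_Z$ then commutes with $K$. Conjugating by $K$ shows that the real number $\mathrm{tr}(\sigma_\perp U_0\sigma_zU_0^\dagger)$ equals its own negative, so it vanishes. Next replace $U$ by $U_0(T,t)U(t,0)$, which interpolates between $U_0$ and $U$. The $t$ derivative of the trace is at most $2\,\mathrm{tr}|H_Z|=|\bm b|N^2/2$ in magnitude, because $\sum_m|m|=N^2/4$. Integration gives Eq.~(\ref{nogo}).

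At zero field only $\theta=0$ and $\theta=\pi$ remain, the latter being realized by Eq.~(\ref{seg}) with $b=0$. In the fully degenerate regime, no shaking can give a spin-independent $\pi/2$ pulse, or even create optical coherence in an unpolarized sample. The symmetry $K$ is the counterpart of the symplectic structure found for an $F=1\to F=1$ transition in Ref.~\cite{Schirmer}.

Then, we turn to the speed. We keep $\pi$ polarization and a static field as in Eq.~(\ref{H}), and allow any phase $\phi(t)$ and any amplitude up to $g$. Let $\theta_\pm$ be the tilts of the sublevels $m=\pm1/2$. For every integer $k\ge1$,
\begin{equation}
\theta_++\theta_-\le4k\alpha\qquad\text{whenever }T\le k\tau . \label{qsl}
\end{equation}
The case $k=1$ is proved in the Appendix, where equality is shown to require $T=\tau$, full amplitude and constant phase. For general $k$, divide $[0,T]$ into $k$ equal windows. Tilts are subadditive by the triangle inequality on the sphere, which gives Eq.~(\ref{qsl}), with strict inequality if $T<k\tau$.

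Consequently, for $k\alpha\le\pi/2$, the shortest time in which all sublevels can be excited with probability at least $\sin^2k\alpha$ is exactly
\begin{equation}
T_{\min}=\frac{2\pi k}{\sqrt{g^2+b^2}} . \label{Tmin}
\end{equation}
The lower bound uses only two populations, whereas the square wave attains it with a common rotation of all $N$ sublevels. The optimum is also unique. Equality in Eq.~(\ref{qsl}) forces each window to be a full segment of tilt $2\alpha$, and each adjacent pair to have tilt $4\alpha$. By Eq.~(\ref{two}), every phase step must then be $\pi$ modulo $2\pi$. For a general tilt $\theta>2\alpha$ and $g\le b$, Eq.~(\ref{qsl}) requires $T>(\lceil\theta/2\alpha\rceil-1)\tau$. The sequence of Eq.~(\ref{kgen}) is therefore optimal to within one segment.

Finally, we bound the imperfections of the square wave in operator norm. In a thermal sample the coupling $g_n$ depends on the motional state $n$, with $|g_n|\le g_0$ \cite{Blatt}. Define $\Omega_n$, $\alpha_n$ and $M_n$ with $g_n$ in place of $g$, and set $\tau=2\pi/\Omega$ with $\Omega^2=b^2+g_0^2/2$. A segment now gives $e^{-i(\pi m+\epsilon)M_n}$, where
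\begin{equation}
|\epsilon|=\pi|m|\,\frac{|g_n^2-g_0^2/2|}{\Omega(\Omega_n+\Omega)}\le\frac{\pi|m|g_0^2}{4b^2}.
\end{equation}
After a time $T=k\tau$, the propagator differs from the spin-independent expression (\ref{prod}), evaluated with $\alpha_n$, by at most
\begin{equation}
k|\epsilon|\le\frac{|m|\,g_0^2\,\Omega T}{8b^2}. \label{thermal}
\end{equation}
This holds for every motional state, and it vanishes as $1/B$ at fixed $g_0$ and $T$. The rotation angle still depends on $n$, as in a polarized clock, but this dependence does not involve the nuclear spin.

The populations are affected only at second order. As a function of $x=\pi m+\epsilon$, the excitation probability $P(x)$ is a trigonometric polynomial of degree at most $2k$, with period $\pi$ and values in $[0,1]$. It is even, because conjugation by $\sigma_y$ reverses $M_n(0)$ and $M_n(\pi)$. Hence $P'(\pi m)=0$. Bernstein's inequality states that a trigonometric polynomial $p$ of degree $d$ obeys $\max|p'|\le d\max|p|$ \cite{Zygmund}. Applied twice to $P-1/2$, it gives $|P''|\le2k^2$, so
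\begin{equation}
\left|P(\pi m+\epsilon)-\sin^2k\alpha_n\right|\le k^2\epsilon^2 . \label{pop}
\end{equation}

A real phase step takes a time $t_r$. For symmetric ramps, the first-order errors of successive steps cancel, and the Appendix shows that the total error is at most
\begin{equation}
\frac{|m|gt_r}{2}+\frac k4\,m^2g(\Omega+2g)\,t_r^2 . \label{ramp}
\end{equation}
When the lattice is moved, $t_r$ must also be long compared with the axial trap period, about $15\ \mu$s in Ref.~\cite{Liu}. Any further shift $\Delta_m$ of the transition frequency adds at most $|\Delta_m|T/2$, by Duhamel's formula. This covers errors in the field and the laser frequency. It also covers the tensor light shift, which reaches about $0.4$ Hz in the lattice of Ref.~\cite{Liu}. That shift should be nulled by setting the angle $\beta$ between the lattice polarization and the field to $3\cos^2\beta=1$ \cite{Westergaard}.

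\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$B$ & $b/2\pi$ & $g_0/2\pi$ & $\tau$ & $T$ & $t_r$\\
\hline
$0.46$ G & $50$ Hz & $0.9$ Hz & $20$ ms & $1.7$ s & $100\ \mu$s\\
\hline
$4.6$ G & $500$ Hz & $9$ Hz & $2$ ms & $0.17$ s & $10\ \mu$s\\
\hline
\end{tabular}
\caption{Parameters for a $\pi$ pulse on all ten sublevels of $^{87}$Sr, with $\alpha\simeq0.018$ and $k=87$. The first row uses the splitting field and the coupling of Ref.~\cite{Liu}. The second needs $100$ times the laser power, with the phase steps applied to the laser.}\label{tab}
\end{center}
\end{table}

Table \ref{tab} lists two parameter sets. For the worst sublevel, $|m|=9/2$, both give about $0.10$ in Eq.~(\ref{thermal}), $0.01$ in Eq.~(\ref{pop}) and $0.01$ in Eq.~(\ref{ramp}).

Collisions are bounded in the same way. Suppose that the atoms in one well have a common coupling $g$ and a bounded SU($N$)-invariant interaction $H_{\rm int}$. Their evolution during a pulse differs from the collective symmetric rotation by at most $T\|H_{\rm int}\|$. Scaling $g$ and $b$ up together leaves the rotation fixed and sends $T$ to zero. Alternating such pulses with field-free evolution thus approaches an SU($N$)-symmetric Floquet operator for the interacting atoms. The field must be off between pulses, since it detunes spin-exchange collisions.

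\section{CONCLUSIONS AND DISCUSSIONS}
We have shown that FE can remove the symmetry breaking caused by the clock laser. A square wave with half period $2\pi/\sqrt{g^2+b^2}$ gives all Zeeman sublevels the same Floquet Hamiltonian and the same Rabi spectrum. Such a drive is impossible at zero field, apart from complete flips, and no $\pi$-polarized waveform reaches the same excitation faster. For weak driving, the common Rabi frequency is $2/\pi$ times that of the weakest sublevel.

These results are analytical and await an experimental test, for which Eq.~(\ref{line}) on an unpolarized sample is a direct signature. The symmetry is stroboscopic, as the sublevels follow different paths within a segment. With collisions it is recovered only for short pulses, and other polarizations or a modulated field may allow different speeds. Within these limits, the waveform provides Ramsey pulses for SU($N$) gases and a way to move a nuclear-spin qudit between the clock states without disturbing it.

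\appendix
\section*{APPENDIX}

\textit{Bound for one window.} We prove Eq.~(\ref{qsl}) for $k=1$. The reduction to a single control axis follows the idea of Ref.~\cite{Assemat}, which treats complete inversion and assumes that singular controls play no role. Here the final state is free and singular controls are excluded explicitly. The equation for the switching function is familiar from the one-spin problem \cite{Boscain}.

Write $c=\cos\alpha$ and $s=\sin\alpha$, and use the time $\xi=\Omega t/2\in[0,L]$ with $0<L\le\pi$. The Bloch vectors of $m=\pm1/2$ obey
\begin{equation}
\bm r_\pm'=\pm\bm h\times\bm r_\pm,\qquad \bm h=c\hat{\bm z}+s\bm u,
\end{equation}
where $\bm u$ is horizontal and $|\bm u|\le1$. With $\bm r_\pm(0)=\hat{\bm z}$, the tilts are the final polar angles, and $\theta_\pm\le sL<\pi$. The dynamics is affine in $\bm u$ and the control set is compact and convex, so $\theta_++\theta_-$ has a maximizer by Filippov's theorem \cite{Agrachev}. If one of the tilts vanishes for this maximizer, we replace that tilt in the objective by the $x$ component of its Bloch vector. The new objective is nowhere larger and has the same value at the maximizer. We may therefore take the objective to be smooth there.

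Pontryagin's maximum principle for fixed time and free end point \cite{Agrachev} states that $\bm u$ maximizes $\bm p_+\cdot\bm r_+'+\bm p_-\cdot\bm r_-'$ at almost every time. The costates $\bm p_\pm$ rotate with $\bm r_\pm$ and end at the gradients of the objective, which are unit tangent vectors. The unit vectors $\bm\lambda_\pm=\bm r_\pm\times\bm p_\pm$ are horizontal at both $\xi=0$ and $\xi=L$. Define $\bm S=(\bm\lambda_++\bm\lambda_-)/2$ and $\bm D=(\bm\lambda_+-\bm\lambda_-)/2$. Then
\begin{equation}
\bm D'=\bm h\times\bm S,\qquad \bm S'=\bm h\times\bm D,
\end{equation}
with $\bm S\cdot\bm D=0$ and $|\bm S|^2+|\bm D|^2=1$. The quantity to be maximized is $2\bm h\cdot\bm D$. Hence $\bm u=\bm D_\perp/f$ wherever $f=|\bm D_\perp|$ is positive, where $\bm D_\perp$ is the horizontal part of $\bm D$.

It follows that $S_z'=s(\bm u\times\bm D_\perp)_z=0$. So $\bm S$ is always horizontal and perpendicular to $\bm D_\perp$, and
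\begin{equation}
\bm D_\perp'=c\,\hat{\bm z}\times\bm S,\qquad D_z'=s(\bm u\times\bm S)_z . \label{Dp}
\end{equation}
Where $f>0$, $\bm D_\perp'$ is parallel to $\bm D_\perp$, so $\bm u$ is constant. There Eq.~(\ref{Dp}) gives $sf'=-cD_z'$. At almost every zero of $f$ we have $\bm D_\perp'=0$, hence $\bm S=0$ and $f'=D_z'=0$. Thus
\begin{equation}
E=cD_z+sf=sf(0)=sf(L)\ge0
\end{equation}
is constant. Differentiating Eq.~(\ref{Dp}) once more gives, where $f>0$,
\begin{equation}
f''=csD_z-c^2f=sE-f . \label{osc}
\end{equation}

Suppose that $\bm S=0$ at some zero of $f$. Then $\bm D=\hat{\bm z}$ there and $E=c$, so $\bm S=0$ at every zero, and $f(0)=f(L)=c/s$. Before the first zero $\xi_0$, Eq.~(\ref{osc}) gives $f=sc[1-\cos(\xi-\xi_0)]$. The condition at $\xi=0$ becomes $1-\cos\xi_0=1/s^2>1$, so $\xi_0>\pi/2$. By the same argument, more than $\pi/2$ remains after the last zero. This contradicts $L\le\pi$.

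All zeros of $\bm D_\perp$ are therefore simple, and $\bm u$ reverses at each of them. Between consecutive zeros, $f=sE+R\cos(\xi-\xi_1)$ with $R>0$ and $sE\ge0$, so they are at least $\pi$ apart. The maximizer thus has full amplitude and at most one reversal. Let its two pieces have lengths $2a_1$ and $2a_2$, with $a_1,a_2\ge0$ and $a_1+a_2\le\pi/2$. Up to a constant phase shift, its propagators are $e^{\mp ia_2M(\pi)}e^{\mp ia_1M(0)}$. Multiplying out gives
\begin{equation}
\sin^2\frac{\theta_\pm}2=s^2\left[\sin^2(a_1-a_2)+4c^2\sin^2\!a_1\sin^2\!a_2\right].
\end{equation}
Since $0\le2\sin a_1\sin a_2\le\cos(a_1-a_2)$ and $c<1$, the bracket is at most one. It equals one only if $|a_1-a_2|=\pi/2$. Hence $\theta_++\theta_-\le4\alpha$. Any control that attains $4\alpha$ is a maximizer, so equality requires $L=\pi$ and a constant unit vector $\bm u$.

\textit{Finite ramps.} We prove Eq.~(\ref{ramp}). Around each of the $k-1$ steps, let the phase move monotonically between $0$ and $\pi$ within a window of length $t_r\le\tau$. With $t$ measured from the step, assume $\phi(t)+\phi(-t)=\pi$, and let each return ramp be the time reverse of the forward ramp. The phase is always within $\pi/2$ of its ideal value, so the perturbation obeys $\|\delta H\|\le|m|g/\sqrt2$. Its $\sigma_x$ part is odd in $t$, and therefore
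\begin{equation}
\int\delta H\,dt=\kappa\sigma_y,\qquad|\kappa|\le|m|gt_r/2,
\end{equation}
with the same $\kappa$ at every step.

In the interaction picture referred to the step, $\|\delta H_I-\delta H\|\le|m|\Omega|t|\,\|\delta H\|$, which integrates to at most $m^2g\Omega t_r^2/(4\sqrt2)$. The Dyson series of $\delta H_I$ has a remainder beyond first order of at most $m^2g^2t_r^2/4$, and that of $e^{-i\kappa\sigma_y}$ is at most $m^2g^2t_r^2/8$. Each ramp is thus equivalent to inserting $e^{-i\kappa\sigma_y}$ at an ideal step, with an error below $m^2g(\Omega+2g)t_r^2/4$. Both $M(0)$ and $M(\pi)$ anticommute with $\sigma_y$, so $e^{-i\kappa\sigma_y}Me^{-i\kappa\sigma_y}=M$ and the insertions cancel in pairs. At most one is left, and it contributes at most $|\kappa|$. Summing the errors gives Eq.~(\ref{ramp}).

\end{document}
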